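\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\mad}{mad}
\setlist[enumerate]{itemsep=3pt,topsep=4pt,label=\textup{(\roman*)}}

\begin{document}
\title{\LARGE\bfseries Counting cliques in graphs with few crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest number of cliques is known exactly for planar graphs, $1$-planar graphs and optimal $1$-planar graphs. We study the same problem when the total number of crossings is bounded. Let $r$ be sufficiently large. First, we prove that for every $t\ge7$, a graph whose crossing number is at most that of $K_r$ has at most $\binom rt$ copies of $K_t$, and we characterize the extremal graphs. This strengthens the recently proved Harary--Hill conjecture and gives a crossing lemma for $K_t$ with the best possible constant. Second, we prove a stability theorem with a linear error term. Third, we show that the maximum total number of cliques in such a graph with $n>r$ vertices is $2^r+8(n-r)$ or $2^r+8(n-r)-4$. The proofs combine redrawing arguments, weighted random sampling and an inequality of Hungerl\"ander.
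\end{abstract}

\noindent\textbf{MSC(2020): }05C10, 05C35, 05C62

\section{Introduction}
\subsection{Background}

All graphs are finite and simple. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. We write $N(G,K_t)$ for the number of copies of $K_t$ in $G$. The \emph{crossing number} $\crn(G)$ is the least number of crossings in a drawing of $G$ in the plane. A graph is \emph{$k$-planar} if it can be drawn with at most $k$ crossings on each edge.

A planar graph with $n\ge3$ vertices has at most $3n-8$ triangles~\cite{HS}, at most $n-3$ copies of $K_4$~\cite{AC,Wood}, and at most $8(n-2)$ cliques in total~\cite{Wood}. Much work has gone into finding what replaces these bounds when planarity is relaxed. Dujmovi\'c et al.~\cite{DFJSW} showed that the maximum number of cliques in an $n$-vertex graph on a surface lies between $8(n-\omega)+2^\omega$ and $8n+(\frac52+o(1))2^\omega$, where $K_\omega$ is the largest complete graph on that surface. Huynh, Joret and Wood~\cite{HJW} estimated the number of cliques of each size on a surface. Fox and Wei~\cite{FW} treated graphs with an excluded minor.

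For drawings with crossings, Gollin et al.~\cite{GHMTZ} solved the problem for $1$-planar graphs. Li and Lian~\cite{LL} solved it for optimal $1$-planar graphs, and disproved a conjecture of~\cite{GHMTZ} on triangles in $2$-planar graphs. A sharp answer for all $k$ would have to identify the largest $k$-planar complete graph, whose order is known only up to a constant factor when $k$ is large.

The situation is different if we bound the total number of crossings. OpenAI~\cite{OpenAI} recently proved the conjecture of Harary and Hill~\cite{HH} that $\crn(K_r)=H(r)$, where
\[
H(r)=\frac14\Bigl\lfloor\frac r2\Bigr\rfloor\Bigl\lfloor\frac{r-1}2\Bigr\rfloor\Bigl\lfloor\frac{r-2}2\Bigr\rfloor\Bigl\lfloor\frac{r-3}2\Bigr\rfloor .
\]
Hungerl\"ander~\cite{Hun} extended the method to a family of inequalities for all graphs. He deduced that the crossing lemma $\crn(G)\ge c\,m^3/n^2$ holds for every $c<2/27$ when the ratio $m/n$ of edges to vertices is large. The optimal constant is still unknown. Albertson's conjecture~\cite{ACF}, that $K_r$ has the smallest crossing number among $r$-chromatic graphs, has also been proved (see~\cite{Sadhu,Hun}). It is natural to ask whether complete graphs are extremal for clique counts as well.

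\begin{question}\label{ques}
How many copies of $K_t$, and how many cliques in total, can a graph $G$ with $\crn(G)\le\crn(K_r)$ have?
\end{question}

Planar graphs show that for $t\le4$ the number of copies is not bounded in terms of $r$. Since a graph with $c$ crossings embeds in a surface of genus $c$, the results on surfaces apply to Question~\ref{ques}, but they only give a total of $8n+2^{O(r^2)}$ cliques. We know of no earlier sharp bound.

\subsection{Main results}

Our first theorem answers Question~\ref{ques} for all $t\ge7$ and all large $r$. The number of vertices of $G$ is not restricted.

\begin{theorem}\label{thm:main}
There is an integer $r_0$ with the following property. Let $r\ge r_0$ and $7\le t\le r$. If $\crn(G)\le H(r)$, then
\[
N(G,K_t)\le\binom rt,
\]
with equality if and only if $G$ contains $K_r$.
\end{theorem}

Thus the Harary--Hill bound $\crn(G)\ge H(r)$ holds for every graph that has as many copies of $K_7$ as $K_r$ has. Since $H(r)=(1+o(1))r^4/64$, we obtain a crossing lemma for cliques. Complete graphs show that its constant is best possible.

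\begin{corollary}\label{cor:crossing}
Fix $t\ge7$. As $N\to\infty$, every graph $G$ with $N$ copies of $K_t$ satisfies
\[
\crn(G)\ge\Bigl(\frac1{64}-o(1)\Bigr)(t!\,N)^{4/t}.
\]
\end{corollary}

Our second theorem describes the graphs that are nearly extremal.

\begin{theorem}\label{thm:stability}
There are constants $C$ and $r_0$ with the following property. Let $r\ge r_0$, $7\le t\le r$ and $\varepsilon>0$. If $\crn(G)\le H(r)$ and $N(G,K_t)\ge(1-\varepsilon)\binom rt$, then $G$ has a set of at least $(1-C\varepsilon)r$ vertices in which at most $C\varepsilon r^2$ pairs are nonadjacent.
\end{theorem}

Our third theorem counts all cliques. Put $\theta_r=0$ if some drawing of $K_r$ with $H(r)$ crossings has a triangle whose three edges are uncrossed, and put $\theta_r=4$ otherwise.

\begin{theorem}\label{thm:total}
For all sufficiently large $r$ and all $n>r$, the maximum number of cliques in an $n$-vertex graph $G$ with $\crn(G)\le H(r)$ is
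\[
2^r+8(n-r)-\theta_r .
\]
Every extremal graph contains $K_r$.
\end{theorem}

We do not settle the cases $t=5,6$ of Question~\ref{ques}, and we do not determine $\theta_r$.

\medskip
\noindent\textbf{Methods and organization.}
The inequality from~\cite{Hun} that is sharp for $K_r$ gains nothing from a vertex of degree less than $r/2$. Such a vertex may still lie in a positive fraction of $r^{t-1}$ copies of $K_t$. We therefore estimate directly how much the crossing number drops when a vertex $v$ of minimum degree is deleted. If the drop is small, then the edges at $v$ have few crossings, and a neighbour of $v$ can be moved to the position of $v$ at little cost. In an optimal drawing this forces the neighbourhood of $v$ to span few crossings, and hence few cliques. Neighbours of large degree are expensive to move, and we discount them by random sampling.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:redraw} contains the redrawing arguments. Theorems~\ref{thm:main} and~\ref{thm:stability} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:total} in Section~\ref{sec:total}.

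\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and known results}

We write $N(v)$ for the neighbourhood of $v$, and $N[v]=N(v)\cup\{v\}$. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G$. A drawing of $G$ is \emph{optimal} if it has $\crn(G)$ crossings. As is well known, in an optimal drawing adjacent edges do not cross, and two edges cross at most once.

\begin{theorem}[{Hungerl\"ander~\cite[Theorem~1]{Hun}}]\label{thm:euler}
Let $G$ have $n$ vertices and $m$ edges. For every integer $d$ with $2\le d\le n$,
\[
\crn(G)\ge\binom{d-1}2\left(m-dn+\binom{d+1}2\right).
\]
\end{theorem}

\begin{corollary}\label{cor:euler}
Let $G$ have $n$ vertices and $m$ edges, and let $\overline m=\binom n2-m$.
\begin{enumerate}
\item If $6\le D\le 2m/n$, then
$64\crn(G)\ge(D-6)^2\bigl((D-6)^2+4(2m-Dn)\bigr)\ge(D-6)^4$.
\item If $n\ge3$, then $\crn(G)\ge H(n)-\overline m\,n^2/8$.
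\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $d=\lfloor D/2\rfloor$. Both binomial coefficients are at least $(d-2)^2/2\ge(D-6)^2/8$, and $m-dn\ge(2m-Dn)/2$. For (ii), take $d=\lceil n/2\rceil$. The bound becomes $\binom{d-1}2\bigl(\binom{n-d}2-\overline m\bigr)$, where $\binom{d-1}2\binom{n-d}2=H(n)$ and $\binom{d-1}2\le n^2/8$.
\end{proof}

We also use the classical crossing lemma, and Lov\'asz's form of the Kruskal--Katona theorem.

\begin{lemma}[\cite{ACNS,Leighton}]\label{lem:crossing}
If $G$ has $m$ edges and average degree $D\ge8$, then $\crn(G)\ge mD^2/256$.
\end{lemma}

\begin{lemma}[{\cite[Problem~13.31]{Lovasz}}]\label{lem:kk}
If $N(G,K_t)=\binom xt$ for a real number $x\ge t$, then $N(G,K_s)\ge\binom xs$ for $1\le s\le t$.
\end{lemma}

\subsection{Some basic counting lemmas}

The next lemma goes back to the method of Chiba and Nishizeki~\cite{CN}; see~\cite{ERS} for related bounds in terms of arboricity.

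\begin{lemma}\label{lem:mad}
If $G$ has $n$ vertices and $\mad(G)=D$, then $N(G,K_s)\le nD^{s-1}/s!$ for $s\ge2$.
\end{lemma}

\begin{proof}
We may assume that $D>0$. Every set $F$ of edges covers at least $2|F|/D$ vertices. By the max-flow min-cut theorem, each edge can therefore split a unit weight between its ends so that every vertex receives at most $D/2$. Let $\varphi(u,w)$ be the weight that $u$ receives from the edge $uw$.

The sum of $\varphi(u,w)$ over the ordered pairs of distinct vertices of an $s$-clique $Q$ is $\binom s2$. Sum this over all $Q$, and group the terms according to the $(s-1)$-clique $Q\setminus\{w\}$. This gives
\[
\binom s2N(G,K_s)\le(s-1)\frac D2\,N(G,K_{s-1}).
\]
Hence $sN(G,K_s)\le D\,N(G,K_{s-1})$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:local}
For every optimal drawing of $G$ there is a set $Y$ of at most $5\crn(G)$ vertices such that, for each $v\notin Y$, the edges at $v$ are uncrossed and $G[N[v]]$ is planar. In particular, $N(G,K_7)\le\binom{5\crn(G)}7$.
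\end{lemma}

\begin{proof}
Let $Z$ be the set of ends of crossed edges, so $|Z|\le4\crn(G)$. For each crossing, at most one vertex outside $Z$ is adjacent to all four ends of its two edges. Indeed, two such vertices and the crossing point would give a plane drawing of $K_{3,4}$. Let $Y$ consist of $Z$ and all these vertices. If $v\notin Y$, then no two edges of $G[N[v]]$ cross. In particular, every copy of $K_7$ lies in $G[Y]$.
\end{proof}

Let $f\colon[0,\infty)\to[0,\infty)$ be the function that satisfies
\[
f(H(r))=\binom r7\qquad(r\ge4)
\]
and is linear on each interval $[H(r-1),H(r)]$ with $r\ge5$. It is nondecreasing.

\begin{lemma}\label{lem:f}
Let $R=(64c)^{1/4}$. As $c\to\infty$, uniformly for $0\le x\le c$,
\[
(1-o(1))\frac{R^3}{45}\min\{x,R^3\}\le f(c)-f(c-x)\le(1+o(1))\frac{R^3}{45}\,x .
\]
\end{lemma}

\begin{proof}
We have $H(r)=r^4/64+O(r^3)$ and $H(r)-H(r-1)=r^3/16+O(r^2)$. Thus the slope of $f$ on $[H(r-1),H(r)]$ is
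\[
\frac{\binom{r-1}6}{H(r)-H(r-1)}=(1+o(1))\frac{r^3}{45}.
\]
The intervals that meet $[0,c]$ have $r\le R+O(1)$, and those that meet $[c-R^3,c]$ have $r=R+O(1)$.
\end{proof}

\section{Deleting a vertex of minimum degree}\label{sec:redraw}

Throughout this section, fix an optimal drawing of a graph $G$ and a vertex $v$ of minimum degree $\delta\ge1$. Set
\[
L:=G[N(v)],\qquad I:=\crn(G)-\crn(G-v).
\]
Let $\ell(e)$ be the number of crossings on the edge $e$. For $u\in N(v)$ put $x_u:=\ell(uv)$, and let $X:=\sum_{u\in N(v)}x_u$. Deleting $v$ removes exactly $X$ crossings from the drawing, so
\begin{equation}\label{eq:XI}
X\le I .
\end{equation}

\subsection{Redrawing along the edges at $v$}

The following operations are variants of the standard device of drawing an edge close to an existing path.

\begin{lemma}\label{lem:redraw}
The following statements hold.
\begin{enumerate}
\item Every edge $uw$ of $L$ satisfies $\ell(uw)\le x_u+x_w+\delta$.
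\item Every edge of $L$ has at most $I$ crossings with edges of $G-v$.
\item For every $S\subseteq N(v)$,
\[
2\sum_{e\in E(G[S])}\ell(e)\le\sum_{u\in S}\deg_G(u)\,x_u+2\delta^3 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Redraw $uw$ close to the path $uvw$. It now has at most $x_u+x_w$ crossings away from $v$, and at most $\delta$ crossings near $v$. The assertion follows because the drawing is optimal.

(ii) Suppose that the edge $uw$ of $L$ has $p$ crossings with edges of $G-v$. Delete $v$, and redraw $uw$ along the former path $uvw$. The resulting drawing of $G-v$ has at most $\crn(G)-X-p+x_u+x_w\le\crn(G)-p$ crossings. Hence $p\le I$.

(iii) Fix $u\in S$ and let $A_u=N(u)\cap S$. Take a small disc around $v$ that meets only initial pieces of the edges at $v$. We modify the drawing in three steps.

First erase the edges $uw$ with $w\in A_u$. They do not cross one another, so this removes $\sum_{w\in A_u}\ell(uw)$ crossings. Next slide $u$ along the edge $uv$ to the boundary of the disc, dragging its other edges behind it. Each dragged edge gains $x_u$ crossings. Finally, for each $w\in A_u$, draw $uw$ from the new position of $u$ through the disc, and then close to $vw$.

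Outside the disc, the new edge $uw$ has at most $x_w$ crossings. Here we use that $vw$ crosses no other edge at $v$, and hence none of the dragged pieces. Inside the disc, the new edges can be drawn with at most $\delta^2$ crossings with the edges at $v$, and at most $\delta^2$ crossings with one another. By optimality,
\[
\sum_{w\in A_u}\ell(uw)\le\sum_{w\in A_u}x_w+\bigl(\deg_G(u)-|A_u|\bigr)x_u+2\delta^2 .
\]
Now sum over $u\in S$, and use $\sum_{u\in S}\sum_{w\in A_u}x_w=\sum_{u\in S}|A_u|x_u$.
\end{proof}

For $u\in N(v)$, set
\[
y_u:=\sqrt{\delta/\deg_G(u)}\le1 .
\]

\begin{lemma}\label{lem:sample}
Let $S$ be a random subset of $N(v)$ that contains each $u$ independently with probability $y_u$. Then
\[
4\,\mathbb E\bigl[\crn(G[S])\bigr]\le\delta I+2\delta^3 .
\]
\end{lemma}

\begin{proof}
For each real $\lambda\ge\delta$, apply Lemma~\ref{lem:redraw}(iii) to the set of neighbours of $v$ of degree at most $\lambda$. Multiply by $\delta/\lambda^2$ and integrate over $\lambda\in[\delta,\infty)$. On the right, each $x_u$ receives total coefficient $\delta$. On the left, each edge $uw$ of $L$ receives weight
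\[
\frac{\delta}{\max\{\deg_G(u),\deg_G(w)\}}=\min\{y_u^2,y_w^2\}\ge y_u^2y_w^2 .
\]
Write $y_e=y_uy_w$ for $e=uw$. Using \eqref{eq:XI}, we obtain
\[
2\sum_{e\in E(L)}y_e^2\,\ell(e)\le\delta I+2\delta^3 .
\]
A crossing between two edges $e,e'$ of $L$ contributes $2(y_e^2+y_{e'}^2)\ge4y_ey_{e'}$ to the left side. These edges have four distinct ends, so the crossing appears in the induced drawing of $G[S]$ with probability $y_ey_{e'}$. The lemma follows.
\end{proof}

\subsection{Lower bounds for the drop in crossing number}

Define $D$, $q$ and $a$ by
\[
D:=\mad(L),\qquad q:=\frac D\delta,\qquad \sum_{u\in N(v)}\deg_G(u)=(1+a)\delta^2 .
\]
Then $0\le q<1$ and $a\ge0$. Put
\[
g(a,q):=\frac1{\sqrt{1+a}}-(1-q)\sqrt{1+a}.
\]
For $q\le1$, this function is decreasing in $a$. It is positive when $q\ge0.49$ and $a\le0.4$.

\begin{lemma}\label{lem:drop}
The following statements hold.
\begin{enumerate}
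\item If $L$ is not planar, then $I\ge D^2/128$.
\item If $D^2/\delta\to\infty$, then $I\ge(1-o(1))D^4/(32\delta)$.
\item If $\delta\to\infty$, $q\ge0.49$ and $a\le0.4$, then $I\ge\bigl(g(a,q)^4-o(1)\bigr)\delta^3/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L'$ be a subgraph of $L$ with average degree $D$. Let $n'$ and $m'$ be its numbers of vertices and edges, and let $c'$ be the number of crossings in its induced drawing.

(i) Some two edges of $L$ cross, so $I\ge1$ by Lemma~\ref{lem:redraw}(ii). This suffices when $D<8$. If $D\ge8$, then by Lemma~\ref{lem:crossing} some edge of $L'$ has at least $2c'/m'\ge D^2/128$ crossings with edges of $L'$. Apply Lemma~\ref{lem:redraw}(ii) again.

(ii) Sum Lemma~\ref{lem:redraw}(i) over the edges of $L'$. Since $L'$ has maximum degree less than $\delta$, we get $2c'\le\delta X+\delta m'$. By Lemma~\ref{lem:crossing}, $\delta m'\le256\,\delta c'/D^2=o(c')$. Hence, by \eqref{eq:XI} and Corollary~\ref{cor:euler}(i),
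\[
\delta I\ge(2-o(1))c'\ge(2-o(1))D^4/64 .
\]

(iii) Let $\gamma=1-1/\sqrt{1+a}$, so $\gamma<0.16$. The function $\tau\mapsto\tau^{-1/2}$ is convex, so the average of $y_u$ over $N(v)$ is at least $1-\gamma$. Therefore
\[
h:=\sum_{u\in V(L')}(1-y_u)\le\gamma\delta<D<n'\le\delta .
\]
Let $S$ be as in Lemma~\ref{lem:sample}, and let $L''$ be the subgraph of $L'$ induced by $S\cap V(L')$. Its expected number of vertices is $n'-h\ge\delta/4$. Exactly $n'(n'-D)$ ordered pairs of vertices of $L'$ are equal or nonadjacent. Hence
\[
2\,\mathbb E|E(L'')|\ge(n'-h)^2-n'(n'-D).
\]
It follows that
\begin{align*}
\frac{2\,\mathbb E|E(L'')|}{\mathbb E|V(L'')|}
&\ge D-h-h\,\frac{n'-D}{n'-h}
\ge D-h-h\,\frac{\delta-D}{\delta-h}\\
&\ge\delta\Bigl(q-\gamma-\gamma\,\frac{1-q}{1-\gamma}\Bigr)=g(a,q)\,\delta .
\end{align*}
The variances of $|V(L'')|$ and $|E(L'')|$ are $O(\delta)$ and $O(\delta^3)$, respectively. By Chebyshev's inequality, with probability $1-o(1)$ the graph $L''$ has average degree at least $(g(a,q)-o(1))\delta$. Corollary~\ref{cor:euler}(i) now gives
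\[
\mathbb E\bigl[\crn(G[S])\bigr]\ge\bigl(g(a,q)^4-o(1)\bigr)\delta^4/64,
\]
and Lemma~\ref{lem:sample} completes the proof.
\end{proof}

To combine these bounds we need an elementary inequality.

\begin{lemma}\label{lem:numeric}
Let $0<a\le0.4$ and $z=1+4a$. If $z^{3/4}/2\le q\le1$, then $g(a,q)>q^{5/4}z^{-3/16}$.
\end{lemma}

\begin{proof}
The difference of the two sides is concave in $q$, so it suffices to check the two ends of the range.

For $q=1$, the assertion is $(1+a)^{8/3}<1+4a$. The left side is convex, equality holds at $a=0$, and $1.4^{8/3}<2.6$. Thus the assertion holds for $0<a\le0.4$.

For $q=z^{3/4}/2$, the right side equals $2^{-1/4}q$. After multiplication by $2\sqrt{1+a}$, the assertion becomes
\begin{equation}\label{eq:numeric}
z^{3/4}\bigl(1+a-2^{-1/4}\sqrt{1+a}\bigr)>2a .
\end{equation}
By concavity and $2.6^{3/4}>2.04$, we have $z^{3/4}\ge1+2.6a$. Also $2^{-1/4}<0.841$, and squaring shows that $\sqrt{1+a}\le1.009+0.44a$. Thus the left side of \eqref{eq:numeric} minus the right side is at least
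\[
(1+2.6a)(0.151+0.629a)-2a=0.151-0.9784a+1.6354a^2 .
\]
This quadratic has negative discriminant, so it is positive.
\end{proof}

\begin{proposition}\label{prop:low}
There are constants $\eta_0\in(0,1/2)$ and $c_1$ with the following property. Let $\crn(G)=c\ge c_1$ and $R=(64c)^{1/4}$. If $\delta\le0.9995R$, then
\[
45\,N(L,K_6)\le(1-\eta_0)R^3I .
\]
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of graphs with $R\to\infty$, $\delta\le0.9995R$ and $N(L,K_6)>0$, for which $R^3I\le(45+o(1))N(L,K_6)$. By Lemma~\ref{lem:mad}, $N(L,K_6)\le\delta D^5/720$. Therefore
\begin{equation}\label{eq:contra}
16R^3I\le(1+o(1))\,\delta D^5 .
\end{equation}
We may pass to a subsequence in which one of the following cases always holds.

\emph{Case 1: $D\le R^{0.6}$.}
The graph $L$ contains $K_6$, so Lemma~\ref{lem:drop}(i) applies. Together with \eqref{eq:contra} it gives $R^3\le(8+o(1))\delta D^3\le(8+o(1))R^{2.8}$, which is impossible.

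\emph{Case 2: $D>R^{0.6}$.}
Now $\delta\to\infty$ and $D^2/\delta\to\infty$. Put $z=(R/\delta)^4$, so $z>1.002$. By Lemma~\ref{lem:drop}(ii) and \eqref{eq:contra}, we have $R^3\le(2+o(1))\delta^2D$, that is,
\begin{equation}\label{eq:zq}
z^{3/4}\le(2+o(1))q .
\end{equation}
Next apply Corollary~\ref{cor:euler}(i) to $G$, with $\delta$ in place of $D$. Since
\[
2|E(G)|-\delta|V(G)|\ge\sum_{u\in N(v)}(\deg_G(u)-\delta)=a\delta^2,
\]
we obtain
\begin{equation}\label{eq:za}
1+4a\le(1+o(1))z .
\end{equation}

Thus $z$, $q$ and $a$ are bounded, and we may assume that they converge to $z_*$, $q_*$ and $a_*$. Put $b=(z_*-1)/4$. By \eqref{eq:zq} and \eqref{eq:za},
\[
\tfrac12<\tfrac12z_*^{3/4}\le q_*\le1,\qquad a_*\le b,\qquad 0<b\le\frac{2^{4/3}-1}4<0.4 .
\]
So Lemma~\ref{lem:drop}(iii) applies to all but finitely many graphs of the sequence. Substituting it into \eqref{eq:contra} and taking limits gives $z_*^{3/4}g(a_*,q_*)^4\le q_*^5$. Hence
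\[
g(b,q_*)\le g(a_*,q_*)\le q_*^{5/4}z_*^{-3/16},
\]
contrary to Lemma~\ref{lem:numeric}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:stability}}\label{sec:main}
\subsection{Graphs of large minimum degree}

We first treat the graphs to which Proposition~\ref{prop:low} does not apply.

\begin{lemma}\label{lem:dense}
Let $G$ have $n$ vertices, minimum degree $\delta$ and crossing number $c$, and let $\overline m$ be its number of nonadjacent pairs. If $c$ is sufficiently large and $\delta>0.9995(64c)^{1/4}$, then
\begin{equation}\label{eq:dense}
N(G,K_7)\le f(c)-\frac{\overline m\,n^5}{1000}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $n\ge1.05\delta$. Theorem~\ref{thm:euler} with $d=\lfloor0.49\delta\rfloor$ gives
\[
64c\ge(1-o(1))\cdot32\cdot0.49^2\Bigl(0.01\cdot1.05+\frac{0.49^2}2\Bigr)\delta^4>1.003\,\delta^4 .
\]
This contradicts the hypothesis, since $1.003\cdot0.9995^4>1$. Hence $n<1.05\delta$.

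So every vertex is in fewer than $n/21$ non-edges, and $\overline m\le n^2/42$. There are at most $\overline m\,n/21$ pairs of non-edges with a common end, and at most $\overline m^2/2\le\overline m\,n^2/84$ pairs of disjoint non-edges. By the Bonferroni inequality, the number of $7$-sets that contain a non-edge is at least
\[
\overline m\binom{n-2}5-\frac{\overline m\,n}{21}\binom{n-3}4-\frac{\overline m\,n^2}{84}\binom{n-4}3
=\Bigl(\frac1{120}-\frac1{252}-o(1)\Bigr)\overline m\,n^5 .
\]
On the other hand, $0\le H(n)-c\le\overline m\,n^2/8$ by Corollary~\ref{cor:euler}(ii). Lemma~\ref{lem:f}, applied at $H(n)$, gives
\[
f(c)\ge\binom n7-\Bigl(\frac1{360}+o(1)\Bigr)\overline m\,n^5 .
\]
Since $\frac1{120}-\frac1{252}-\frac1{360}>\frac1{1000}$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:step}
There are a constant $\eta\in(0,1)$ and an integer $c_0$ with the following property. If $\crn(G)=c\ge c_0$, then either $G$ satisfies \eqref{eq:dense}, or $G$ has a vertex $v$ such that
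\begin{equation}\label{eq:step}
N(G,K_7)-N(G-v,K_7)\le(1-\eta)\bigl(f(c)-f(\crn(G-v))\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be a vertex of minimum degree $\delta$, and let $R=(64c)^{1/4}$. If $\delta=0$, then \eqref{eq:step} is trivial. By Lemma~\ref{lem:dense}, we may therefore assume that $1\le\delta\le0.9995R$. In the notation of Section~\ref{sec:redraw}, the left side of \eqref{eq:step} is $N(L,K_6)$. Proposition~\ref{prop:low} and the trivial bound $N(L,K_6)\le R^6/720$ give
\[
N(L,K_6)\le(1-\eta_0)\frac{R^3}{45}\min\{I,R^3\}.
\]
By Lemma~\ref{lem:f}, we can take $\eta=\eta_0/2$ when $c$ is sufficiently large.
\end{proof}

\begin{corollary}\label{cor:additive}
Let $C_0=\binom{5c_0}7$. Every graph $G$ satisfies $N(G,K_7)\le f(\crn(G))+C_0$.
\end{corollary}

\begin{proof}
We use induction on $|V(G)|$. If $\crn(G)<c_0$, apply Lemma~\ref{lem:local}. Otherwise, the bound follows either from \eqref{eq:dense}, or from \eqref{eq:step} and the induction hypothesis.
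\end{proof}

\subsection{The sharp bound and the extremal graphs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
First let $t=7$, and suppose that $\crn(G)\le H(r)$ and $N(G,K_7)\ge\binom r7$. Delete all vertices that lie in no copy of $K_7$. Let $G'$ be the remaining graph, and let $c=\crn(G')$. By Corollary~\ref{cor:additive}, $f(c)\ge\binom r7-C_0$. Thus $c$ is as large as we wish if $r_0$ is large.

Suppose that a vertex $v$ of $G'$ satisfies \eqref{eq:step}, and put $c'=\crn(G'-v)$. The left side of \eqref{eq:step} is positive, so $c'\le c-1$. By Lemma~\ref{lem:f}, $\eta\bigl(f(c)-f(c')\bigr)>C_0$ when $c$ is large. Corollary~\ref{cor:additive} then gives
\[
N(G',K_7)\le f(c')+C_0+(1-\eta)\bigl(f(c)-f(c')\bigr)<f(c)\le\binom r7,
\]
a contradiction.

Hence $G'$ satisfies \eqref{eq:dense}. Since $f(c)\le\binom r7\le N(G',K_7)$, the graph $G'$ has no non-edge, and $N(G',K_7)=\binom r7$. So $G'\cong K_r$. We have shown that $N(G,K_7)=\binom r7$ and that $G$ contains $K_r$.

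Now let $7<t\le r$, and suppose that $N(G,K_t)=\binom xt$ with $x\ge r$. By Lemma~\ref{lem:kk}, $N(G,K_7)\ge\binom x7$. The case $t=7$ shows that $x=r$ and that $G$ contains $K_r$. Conversely, a graph that contains $K_r$ has at least $\binom rt$ copies of $K_t$.
\end{proof}

To obtain Corollary~\ref{cor:crossing}, choose $r$ with $\binom rt<N\le\binom{r+1}t$. Then $\crn(G)>H(r)$ by Theorem~\ref{thm:main}, and $r=(1+o(1))(t!\,N)^{1/t}$.

We record one more consequence. Let $r\ge r_0$, $\crn(G)\le H(r)$ and $7\le t\le r$. Then
\begin{equation}\label{eq:ratio}
\frac{N(G,K_t)}{\binom rt}\le\frac{N(G,K_7)}{\binom r7}.
\end{equation}
Indeed, if $N(G,K_t)>0$, write $N(G,K_t)=\binom xt$ with $t\le x\le r$. Then $\binom xt/\binom rt\le\binom x7/\binom r7$, and Lemma~\ref{lem:kk} applies.

\begin{proof}[\bf Proof of Theorem~\ref{thm:stability}]
By \eqref{eq:ratio}, we may assume that $t=7$. Take $C=\max\{7,2/\eta\}$. The assertion is trivial if $\varepsilon\ge\eta/2$, so let $\varepsilon<\eta/2$. Put $F=\binom r7$.

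As long as the current graph has crossing number at least $c_0$ and fails \eqref{eq:dense}, delete a vertex that satisfies \eqref{eq:step}. Let $G'$ be the final graph. Let $n$ be its order, $\overline m$ its number of non-edges, and $c'$ its crossing number. Summing \eqref{eq:step} and using $f(\crn(G))\le F$, we obtain
\begin{equation}\label{eq:telescope}
(1-\varepsilon)F\le N(G',K_7)+(1-\eta)\bigl(F-f(c')\bigr).
\end{equation}
If $c'<c_0$, then the right side is at most $C_0+(1-\eta)F$, which is impossible for large $r$. So $G'$ satisfies \eqref{eq:dense}, and \eqref{eq:telescope} yields
\[
\eta\bigl(F-f(c')\bigr)+\frac{\overline m\,n^5}{1000}\le\varepsilon F .
\]
Both terms on the left are nonnegative. Hence $\binom n7\ge f(c')\ge(1-\varepsilon/\eta)F$, which implies $n\ge(1-\varepsilon/\eta)r\ge r/2$. It follows that $\overline m\le1000\,\varepsilon F/n^5\le7\varepsilon r^2$. Thus $V(G')$ is the required set.
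\end{proof}

\section{Proof of Theorem~\ref{thm:total}: Counting all cliques}\label{sec:total}

We first bound the number of small cliques. The argument contracts edges that lie in few triangles, as in the work on surfaces~\cite{DFJSW,HJW}.

\begin{lemma}\label{lem:small}
If $G$ has $n$ vertices and $\crn(G)\le c$, then $G$ has at most $8n+(5c+1)^6$ cliques of size at most six.
\end{lemma}

\begin{proof}
We use induction on $n$. The bound is clear for $n\le5c$. Otherwise, take an optimal drawing and a vertex $v$ outside the set $Y$ of Lemma~\ref{lem:local}. If $v$ is isolated, delete it and apply induction.

So assume that $v$ has a neighbour. Since $G[N[v]]$ is planar, $G[N(v)]$ is outerplanar. Hence some neighbour $u$ of $v$ has at most two common neighbours with $v$. Contract the edge $uv$ onto $u$, and call the resulting simple graph $G'$. The edge $uv$ is uncrossed, so $\crn(G')\le c$.

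Every clique of $G$ that avoids $v$ is a clique of $G'$. At most eight cliques of $G$ contain $v$ and lie in $N[u]$. Every other clique through $v$ contains a non-neighbour of $u$. Replacing $v$ by $u$ turns it into a clique of $G'$ of the same size that is not a clique of $G$, and this map is injective. The lemma follows by induction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:total}]
We begin with the construction. Suppose that an optimal drawing of $K_r$ has an uncrossed triangle. The other vertices are pairwise adjacent, so they lie on one side of it, and the other side is empty. Repeatedly insert a vertex into an empty uncrossed triangle and join it to the three corners. Each step creates eight cliques and no crossing, so we obtain $2^r+8(n-r)$ cliques.

In any case, Hill's optimal drawing of $K_r$~\cite{HH} has an uncrossed edge. Add a vertex beside this edge and join it to both ends. This creates four cliques and an empty uncrossed triangle. Continuing as before gives $2^r+8(n-r)-4$ cliques.

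For the upper bound, let $G$ have $n$ vertices and $\crn(G)\le H(r)$. Suppose first that $G$ does not contain $K_r$. By Theorem~\ref{thm:main}, $N(G,K_7)\le\binom r7-1$. So \eqref{eq:ratio} gives $N(G,K_t)\le(1-r^{-7})\binom rt$ for $7\le t\le r$, and there are no larger cliques. By Lemma~\ref{lem:small}, the number of cliques of $G$ is at most
\[
(1-r^{-7})2^r+8n+O(r^{24}).
\]
For large $r$, this is less than $2^r+8(n-r)-4$.

Now suppose that $G$ contains a copy $K$ of $K_r$, and take an optimal drawing of $G$. Since $\crn(K_r)=H(r)$, the induced drawing of $K$ is optimal, and every crossing is between two edges of $K$. Let $B$ be the vertex set of a component of $G-V(K)$, and let $A$ be the set of vertices of $K$ with a neighbour in $B$.

Any two vertices of $A$ are joined by a path through $B$ whose edges are uncrossed. The edge of $K$ between them could be redrawn along this path, so it is uncrossed by the optimality of the drawing of $K$. Thus $G[A\cup B]$ is drawn without crossings. Contracting $B$ gives a planar complete graph on $|A|+1$ vertices, so $|A|\le3$. Moreover, $|A|=3$ is possible only if $\theta_r=0$.

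Every clique that meets $B$ lies in $A\cup B$. Recall that a planar graph with $p\ge3$ vertices has at most $8(p-2)$ cliques~\cite{Wood}. If $|A|=3$, then at most $8(|B|+1)-8=8|B|$ cliques meet $B$. If $|A|\le2$, extend $A$ to a clique of size two by new vertices that have no neighbour in $B$. The graph remains planar, so at most $8|B|-4$ cliques meet $B$.

Since $n>r$, there is at least one component. Summing over the components and adding the $2^r$ cliques of $K$ gives the bound $2^r+8(n-r)-\theta_r$.
\end{proof}

The restriction $t\ge7$ enters through Lemma~\ref{lem:numeric}. For $t=6$ and $q=1$, the same argument would need $(1+a)^2<(1+4a)^{1/2}$, which is false. We expect Theorem~\ref{thm:main} to hold in the two remaining cases as well. By Lemma~\ref{lem:kk}, it would be enough to prove the following.

\begin{conjecture}
For all sufficiently large $r$, every graph $G$ with $\crn(G)\le H(r)$ and at least $\binom r5$ copies of $K_5$ contains $K_r$ and has exactly $\binom r5$ copies of $K_5$.
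\end{conjecture}

\end{document}
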